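\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\fh}{{\mathfrak h}}\newcommand{\fq}{{\mathfrak q}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lift}{{\rm lift}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
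\renewcommand{\hat}{\widehat}

\begin{document}

\title{Reflection positivity and Hankel operators---\\
convex cones and finitely generated semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adamo, Neeb and Schober proved that regular multiplicity free Hankel positive
representations of $(\R,\R_+,-\id)$ and $(\Z,\N_0,-\id)$ become reflection
positive for an equivalent scalar product. We extend this to Hardy
representations of any multiplicity of all semialgebraic convex cones and all
finitely generated submonoids of abelian groups, with arbitrary involutions.
The scalar product only has to be multiplied by a constant. In particular,
positive Hankel operators have bounded symbols in all these cases, although
Nehari's Theorem fails in two variables. For scalar Hankel contractions on the
polydisc $\bD^d$, the original scalar product always suffices if and only if
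$d\le2$. The optimal constant grows exponentially with $d$, and for the
multiplicative semigroup $\N$ there are Hankel positive representations for
which no equivalent scalar product works.\\
Keywords: Hankel operator, reflection positivity, tube domain, Carleson
measure, Nehari's Theorem.\\
MSC 2020: Primary 47B35; Secondary 32A35, 43A35.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns the question of which positive Hankel operators come from
reflection positive representations. We use the language of \cite{ANS22} and
\cite{NO18}, for abelian groups written additively.

A \emph{symmetric semigroup} $(G,S,\tau)$ consists of a group $G$, an involutive
automorphism $\tau$, and a subsemigroup $S$ stable under $s^\sharp:=-\tau(s)$.
Let $U$ be a unitary representation of $G$ on $\cE$, let $\cE_+$ be a closed
$U(S)$-invariant subspace with orthogonal projection $P_+\colon\cE\to\cE_+$, and
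put $U_+(s):=U(s)|_{\cE_+}$. An operator $H\in B(\cE_+)$ is a \emph{Hankel
operator} if
\[ HU_+(s)=U_+(s^\sharp)^*H\quad\text{for}\quad s\in S, \]
and $(\cE,\cE_+,U,H)$ is \emph{Hankel positive} if moreover $H\ge0$. If $\theta$
is a unitary involution with $\theta U(g)\theta=U(\tau g)$ for all $g$, then
$P_+\theta P_+^*$ is a Hankel operator. When it is positive,
$(\cE,\cE_+,\theta,U)$ is called \emph{reflection positive}.

The main result of Adamo, Neeb and Schober \cite[Thms.~4.5, 4.8]{ANS22} is a
converse for the regular multiplicity free representations of $(\R,\R_+,-\id)$
and $(\Z,\N_0,-\id)$. For every positive Hankel operator $H$ they find an
invertible $g\in U(G)'$ with $g\cE_+=\cE_+$, and an involution $\theta$ which
makes the representation reflection positive for $\la g\,\cdot,g\,\cdot\ra$,
such that
\begin{equation}\label{eq:ans}
\la\xi,H\eta\ra=\la g\xi,g\theta\eta\ra\quad\text{for}\quad\xi,\eta\in\cE_+.
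\end{equation}
Schober then showed that one can take $g=\mathbf 1$ if $\|H\|\le1$
\cite{Sch23}, and he constructed explicit symbols in higher multiplicity
\cite{Sch24}. These results concern one parameter. With more parameters there
is an obstacle: \eqref{eq:ans} forces $H$ to have a bounded symbol, and Nehari's
Theorem is false on the bidisc, as recently shown by Limani, Perfekt and Rydhe
\cite{LPR26} and by Ma, Lu and Zu \cite{MLZ26}. For positive Hankel matrices on
the polydisc, Perfekt and Pushnitski \cite{PP18} extended Widom's boundedness
criterion \cite{Wi66}.

We show that positivity removes the obstacle for two large classes of symmetric
semigroups. In both, $S\ne G$ and $\tau$ is arbitrary.
\begin{itemize}
\item[(C)] $G=\R^d$, $\tau$ is linear, and $S$ is a non-empty open convex cone
such that $S\cap\ker(\tau+\mathbf 1)$ is semialgebraic or, more generally,
definable in an o-minimal expansion of the real field.
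\item[(D)] $G$ is a discrete abelian group and $S$ is a finitely generated
submonoid with $S-S=G$.
\end{itemize}
Class (C) contains polyhedral cones, light cones and cones of positive definite
matrices. If $\dim\ker(\tau+\mathbf 1)\le2$, as for a time reflection, the
definability condition holds for every cone. We work with the \emph{Hardy
representations}
\[ \cE=L^2(G,\cK),\qquad\cE_+=L^2(S,\cK),\qquad U(g)\xi=\xi(\cdot-g), \]
where $\cK$ is any Hilbert space. For $(\R,\R_+)$ and $(\Z,\N_0)$ these are all
the regular representations, by the theorems of Lax--Phillips and Wold. In
higher rank there are other regular representations, and for these
\eqref{eq:ans} can fail (Example~\ref{ex:nonhardy}).

Our main result, Theorem~\ref{thm:main}, provides a constant $C=C(G,S,\tau)$ such
that, for every positive Hankel operator $H$ and every $c>C\|H\|$,
\[ H=c\,P_+\theta P_+^* \]
for a reflection positive representation $(\cE,\cE_+,\theta,U)$. Thus
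\eqref{eq:ans} holds with the scalar $g=\sqrt c\,\mathbf 1$.

We also examine whether the constant is needed. For $(\Z^2,\N_0^2,-\id)$ and
$\cK=\C$, every positive Hankel contraction equals some $P_+\theta P_+^*$
(Theorem~\ref{thm:bidisc}). This fails for $\cK=\C^2$ and it fails in three
variables. On $\bD^d$ the best constant lies between
$\gamma^{\lfloor d/3\rfloor}$ and $2^d$ for some $\gamma>1$
(Theorem~\ref{thm:growth}). Consequently finite generation cannot be omitted
from (D), even if general operators $g$ are allowed
(Theorem~\ref{thm:infinite}). We have not been able to decide whether
definability can be omitted from (C). It is used only in Lemma~\ref{lem:poly}.

The symbol in \cite[Thm.~4.1]{ANS22} is an integral of the kernels
$x/(x^2+y^2)$ against the Carleson measure of $H$. It is bounded because of the
factor $x/y$ by which these kernels differ from the Poisson kernels. Our main
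point is that $x/y$ is a normalized Jacobian. On any cone, such Jacobians are
polynomials in $x$, so that they multiply holomorphic functions, and their
integrals over $y$ count preimages. The combination of a polynomial Jacobian
with a bound on the number of preimages is modeled on the proof of the
polynomial Wolff axioms by Katz and Rogers \cite{KR18}.

\medskip\noindent{\bf Structure of this paper:}
Section~\ref{sec:1} introduces Carleson measures and symbols.
Section~\ref{sec:2} contains an $L^1$-embedding theorem for tube domains, from
which we obtain bounded symbols in Section~\ref{sec:3}. The main theorem is
proved in Section~\ref{sec:4}, and Section~\ref{sec:5} treats the polydisc.

\medskip\noindent{\bf Notation:}
\begin{itemize}
\item Scalar products are linear in the second argument, $\|\cdot\|_{\tr}$ is the
trace norm, and $|K|$ is the Lebesgue measure of a set $K$.
\item In case (C), $E:=G$ and $\Omega:=S$. In case (D), $E:=G\otimes\R$ and
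$\Omega$ is the interior of the cone generated by the image of $S$. An element
of $G$ with image in $\ol\Omega$ has a positive multiple in $S$. Hence
$\Omega\ne E$ in both cases.
\item $\fq:=\ker(\tau+\mathbf 1)\subseteq E$, $d:=\dim E$ and $n:=\dim\fq$. As
$s+s^\sharp\in\Omega\cap\fq$ for $s\in\Omega$, we have $n\ge1$.
\item $V:=E^*$, with pairing $x\cdot s$, and $e_z(s):=e^{iz\cdot s}$ for
$z\in V_\C$. We write $x=x_\fh+x_\fq$ according to $V=V_\fh\oplus V_\fq$, where
$x_\fh\circ\tau=x_\fh$ and $x_\fq\circ\tau=-x_\fq$.
\item $\hat f(\chi):=\int f(s)\chi(s)\,ds$, and $\hat G$ carries the Plancherel
measure. \emph{Test functions} on $S$ are the elements of $C_c^\infty(\Omega)$ in
case (C) and the finitely supported functions in case (D).
\end{itemize}

\section{Carleson measures and symbols}\label{sec:1}

In this section we reduce the existence of symbols to an integral inequality.
Throughout, $H$ is a positive Hankel operator for a Hardy representation of a
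symmetric semigroup of type (C) or (D).

\begin{defn}
A \emph{lifting} of $H$ is an operator $A\in B(\cE)$ with $P_+AP_+^*=H$ and
\begin{equation}\label{eq:inter}
AU(g)=U(\tau g)A\quad\text{for}\quad g\in G.
\end{equation}
Let $\|H\|_\lift\in[0,\infty]$ be the infimum of the norms of all liftings. By
weak compactness of balls in $B(\cE)$, it is attained when finite, and it is
lower semicontinuous for the weak operator topology.

Composition with $\xi\mapsto\xi\circ\tau$ turns the solutions of
\eqref{eq:inter} into the operators commuting with translations. For
$\dim\cK<\infty$ the solutions are therefore given by
\begin{equation}\label{eq:symbol}
\la\xi,A\eta\ra=\int_{\hat G}\la\hat\xi(\zeta\circ\tau),h(\zeta)\hat\eta(\zeta)\ra\,d\zeta,
\qquad h\in L^\infty(\hat G,B(\cK)),
\end{equation}
and $\|A\|=\|h\|_\infty$. If $A$ is a lifting, we call $h$ a \emph{symbol} of $H$.
\end{defn}

Let $X$ be the space of non-zero bounded continuous homomorphisms
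$\chi\colon S\to(\C,\cdot)$ with $\chi(s^\sharp)=\ol{\chi(s)}$. It is the
hermitian spectrum of the Banach $*$-algebra $L^1(S)$. In case (C) it consists
of the functions $e_{u+iy}$ with $u\in V_\fh$, $y\in V_\fq$ and $y\ge0$ on
$\Omega$.

\begin{lem}\label{lem:measure}
If $\dim\cK<\infty$, there are a Radon measure $\sigma$ on $X$ and a Borel
function $m\colon X\to B(\cK)$ with $m\ge0$ such that
\begin{equation}\label{eq:carleson}
\la\xi,H\eta\ra=\int_X\la\hat\xi(\chi),m(\chi)\hat\eta(\chi)\ra\,d\sigma(\chi)
\quad\text{for}\quad\xi,\eta\in(L^1\cap L^2)(S,\cK).
\end{equation}
\end{lem}

\begin{proof}
Let $q\colon\cE_+\to\hat\cE$ be the canonical map to the Hilbert space of the
form $\la\cdot,H\cdot\ra$. By \cite[Prop.~1.8]{ANS22}, $U_+$ induces a
$*$-representation of $(S,\sharp)$ by contractions on $\hat\cE$. It is strongly
continuous and integrates to a non-degenerate $*$-representation of $L^1(S)$,
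which is given by a spectral measure $\Pi$ on $X$ (\cite[\S1.5]{Fo95}). Fix
$v,w\in\cK$ and put $\nu_{a,b}:=\la q(av),\Pi(\cdot)q(bw)\ra$ for
$a,b\in(L^1\cap L^2)(S)$. Then
\[ |\hat c|^2\nu_{a,b}=\nu_{a*c,b*c}=\ol{\hat a}\,\hat b\,\nu_{c,c}. \]
So the measures $|\hat c|^{-2}\nu_{c,c}$ on the open sets $\{\hat c\ne0\}$ are
restrictions of one measure $\mu_{v,w}$, and
$\nu_{a,b}=\ol{\hat a}\,\hat b\,\mu_{v,w}$. The $\mu_{v,w}$ are the entries of a
positive matrix-valued measure $\mu$. Take $\sigma:=\tr\mu$ and
$m:=d\mu/d\sigma$.
\end{proof}

We call $\mu=m\sigma$ the \emph{Carleson measure} of $H$ and write
$\mu_v:=\la v,mv\ra\sigma$. The restriction of $\mu$ to a Borel set defines by
\eqref{eq:carleson} a positive Hankel operator which is at most $H$.

\begin{lem}\label{lem:dual}
Let $\dim\cK<\infty$. If all $B(\cK)$-valued test functions $f$ on $S$ satisfy
\begin{equation}\label{eq:N}
\int_X|\tr(\hat f(\chi)m(\chi))|\,d\sigma(\chi)\le a\int_{\hat G}\|\hat f(\zeta)\|_{\tr}\,d\zeta,
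\end{equation}
then $\|H\|_\lift\le a$.
\end{lem}

\begin{proof}
The Hahn--Banach Theorem gives $h$ with $\|h\|_\infty\le a$ and
$\int_X\tr(\hat fm)\,d\sigma=\int_{\hat G}\tr(\hat fh)\,d\zeta$ for all $f$. For
$\cK$-valued test functions $\xi,\eta$, let $f$ be the convolution of $\eta$ with
$s\mapsto\xi(s^\sharp)^*$. Then $\hat f=\hat\eta\,\hat\xi^{\,*}$ on $X$ and
$\hat f(\zeta)=\hat\eta(\zeta)\hat\xi(\zeta\circ\tau)^*$ on $\hat G$. Comparing
\eqref{eq:symbol} with \eqref{eq:carleson} shows that $h$ is a symbol.
\end{proof}

\begin{lem}\label{lem:line}
If $\ol\Omega\cap\fq$ contains a line, then $H=0$.
\end{lem}

\begin{proof}
There is an element $s=s^\sharp\in G$ of infinite order with $S+s=S$. In case
(D) this follows because the largest subspace of $\ol\Omega\cap\fq$ is
rational. The operator $T:=U(s)|_{\cE_+}$ is unitary and $HT=T^{-1}H$, by
continuity in case (C). So $T$ commutes with $H^2$, and hence with its positive
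square root $H$. This gives $HT^2=H$. As $T^{2k}\to0$ weakly, $H=0$.
\end{proof}

\begin{rem}\label{rem:red}
Suppose that $\ol\Omega\cap\fq$ contains no line. Then
\[ \Lambda:=\{y\in V_\fq\colon y>0\text{ on }(\ol\Omega\cap\fq)\setminus\{0\}\} \]
is a non-empty definable open cone with closure
$\{y\in V_\fq\colon y\ge0\text{ on }\Omega\}$. Fix $\ell\in\Lambda$.

(a) The positive Hankel operators $e^{-\varepsilon\ell}He^{-\varepsilon\ell}$
have norm at most $\|H\|$ and converge weakly to $H$ as
$\varepsilon\downarrow0$. Their Carleson measures are the images of $\mu$ under
$\chi\mapsto e^{-\varepsilon\ell}\chi$. When estimating $\|H\|_\lift$, this
allows us to replace $\ol\Lambda$ by $\Lambda$.

(b) The cones $\Omega_k:=\{s\in\Omega\colon|s-s^\sharp|<k\,\ell\cdot s\}$,
$k\in\N$, are open, convex and $\sharp$-invariant, and they increase to $\Omega$.
They satisfy $\Omega_k\cap\fq=\Omega\cap\fq$, and each $y\in\Lambda$ is strictly
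positive on $\ol{\Omega_k}\setminus\{0\}$.
\end{rem}

\section{An embedding theorem for tube domains}\label{sec:2}

In this section $\ol\Omega\cap\fq$ contains no line and $\Sigma$ is one of the
cones $\Omega_k$. Constants $C$ may depend on $(G,S,\tau)$, but never on $k$.

\subsection{Boxes and local estimates}

For $y\in\Lambda$ put $\Sigma_y:=\{s\in\Sigma\colon y\cdot s<1\}$, and define a
norm on $V_\C$ by
\[ \|z\|_y:=\sup_{s\in\Sigma_y}|z\cdot s|=\sup_{s\in\Sigma}\frac{|z\cdot s|}{y\cdot s}. \]
Then $\|y\|_y=1$, and the maps $\Re$, $\Im$, $x\mapsto x_\fh$ and
$x\mapsto x_\fq$ are contractions. Let $K_y$ and $K_y^\fq$ be the closed unit
balls in $V$ and $V_\fq$. The second one,
$K_y^\fq=\{x\colon y\pm x\in\ol\Lambda\}$, does not depend on $k$. If
$y'\in V_\fq$ and $\|y'-y\|_y\le r<1$, then $y'\in\Lambda$ and
\begin{equation}\label{eq:compare}
(1+r)^{-1}\|\cdot\|_y\le\|\cdot\|_{y'}\le(1-r)^{-1}\|\cdot\|_y.
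\end{equation}
John's Theorem gives a centered ellipsoid $B$ and a point $p$ with
$p+B\subseteq\ol{\Sigma_y}\subseteq p+dB$. Since $0\in\ol{\Sigma_y}$, the set
$K_y$ contains the polar of $2dB$. Therefore
\begin{equation}\label{eq:mahler}
|\Sigma_y|^{-1}\le C|K_y|.
\end{equation}

We put $M:=V_\fh+i\Lambda$ and write its points as $z=u+iy$. The \emph{box}
around $z$ is
\[ B(z):=\{z'\in M\colon\|z'-z\|_y\le\tfrac12\}. \]
Let $\cA$ be the space of entire functions $F(z)=\hat f(e_z)$ with
$f\in C_c^\infty(\Sigma)$. It is stable under real translations and under
multiplication by polynomials.

\begin{lem}\label{lem:local}
Let $z=u+iy\in M$ and $w\in4K_y$. Let $p$ be a polynomial on $V_\C$ of degree at
most $n$ with $p(x_0)=1$ for some $x_0\in u+2K_y$. Then
\[ |F(z+w)|\le\frac C{|K_y|}\int_V\frac{|F(x)p(x)|}{(1+\|x-u\|_y)^{d+2}}\,dx
\quad\text{for}\quad F\in\cA. \]
\end{lem}

\begin{proof}
We may assume that $u=0$. First we divide by $p$, following Malgrange
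\cite{Ma56}. Put $\omega(t):=z+w+\frac t{14}(x_0-z-w)$ and factor
$p(\omega(t))=b\prod_j(t-t_j)$. Since $p(\omega(14))=1$, the mean value of
$\log|p\circ\omega|$ on $\T$ is
\[ \log\Big(|b|\prod_j\max(1,|t_j|)\Big)\ge-n\log15. \]
As $\log|F\circ\omega|$ is subharmonic, there is a point $\omega=\omega(t)$,
$t\in\T$, with $|F(z+w)|\le15^n|(Fp)(\omega)|$. From $\|x_0-z-w\|_y\le7$ we get
$\|\Re\omega\|_y\le5$ and $\|\Im\omega-y\|_y\le\frac12$.

By John's Theorem we can choose coordinates on $V$ with
$|x|\le\|x\|_y\le\sqrt d\,|x|$. Then $|\omega|\le7$, and $dx/|K_y|$ is comparable
to Lebesgue measure in these coordinates. In the dual coordinates,
$\Im\omega\cdot s\ge\frac12y\cdot s\ge\delta|s|$ on $\Sigma$, where
$\delta:=1/(2\sqrt d)$. Fix $\psi\in C^\infty(\R)$ with $\psi=0$ on
$(-\infty,-2]$ and $\psi=1$ on $[-1,\infty)$. The function
\[ s\mapsto e_\omega(s)\,\psi\big(\Im\omega\cdot s-\delta\sqrt{1+|s|^2}\big) \]
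equals $e_\omega$ on $\Sigma$ and lies in a bounded subset of the Schwartz space
which depends only on $d$. Write it as $\int\kappa(x)e_x\,dx$. Then
$|\kappa(x)|\le C(1+|x|)^{-d-2}$, and $(Fp)(\omega)=\int Fp\,\kappa\,dx$ because
$Fp\in\cA$.
\end{proof}

\subsection{Polynomial weights}

We need two facts about o-minimal structures (\cite[Chs.~3, 7]{vdD98}). A
definable map on an open subset of $\R^n$ is $C^1$ on a definable open subset of
full measure. In a definable family of sets, the number of isolated points is
uniformly bounded.

\begin{lem}\label{lem:poly}
There is a measurable family of polynomials $p_y$ on $V_\fq$ of degree at most
$n$, defined for almost all $y\in\Lambda$, such that $p_y(y)=1$ and
\[ \sup_{x\in V_\fq}\int_\Lambda\frac{|p_y(x)|}{(1+\|x\|_y)^{n+1}}\,\frac{dy}{|K_y^\fq|}<\infty. \]
\end{lem}

\begin{proof}
Identify $V_\fq$ with $\R^n$. Let $T(y)$ be the positive definite matrix for which
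$\{x\colon|T(y)x|\le1\}$ is the ellipsoid of maximal volume in $K^\fq_y$. Then
$\|x\|_y\le|T(y)x|\le\sqrt n\,\|x\|_y$, so that $\det T(y)$ is comparable to
$|K_y^\fq|^{-1}$. The graph of $T$ is described by a first order formula in
$\Lambda$. Hence $T$ is definable, and it is $C^1$ on a definable open set
$\Lambda'\subseteq\Lambda$ of full measure. For $x\in\R^n$ and $y\in\Lambda'$ put
\[ \Psi_x(y):=T(y)(y-x),\qquad p_y(x):=\frac{\det D\Psi_x(y)}{\det T(y)}. \]
The formula $D\Psi_x(y)v=T(y)v+(DT(y)v)(y-x)$ shows that $p_y$ is a polynomial of
degree at most $n$ with $p_y(y)=1$.

The fibers $\Psi_x^{-1}(t)$ form a definable family with parameters $(x,t)$, and
a regular point of $\Psi_x$ is isolated in its fiber. So each fiber contains at
most $N$ regular points, with $N$ independent of $x$ and $t$. Since
$|\Psi_x(y)|\le\sqrt n\,(1+\|x\|_y)$, the area formula bounds our integral by
\[ C\int_{\Lambda'}\frac{|\det D\Psi_x(y)|}{(1+|\Psi_x(y)|)^{n+1}}\,dy
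\le CN\int_{\R^n}\frac{dt}{(1+|t|)^{n+1}}.\qedhere \]
\end{proof}

For $\Lambda=\R_+$ we have $T(y)=1/y$ and $p_y(x)=x/y$, the factor mentioned in
the introduction.

\begin{thm}[Embedding Theorem]\label{thm:embed}
Let $\dim\cK<\infty$, let $\mu=m\sigma$ be a positive $B(\cK)$-valued measure on a
$\sigma$-finite measure space $(Y,\sigma)$, and let $z\colon Y\to M$ be
measurable. Suppose that
\begin{equation}\label{eq:box}
\mu_v\big(z^{-1}(B(u+iy))\big)\le a|K_y|\quad\text{for}\quad u+iy\in M,\ \|v\|=1.
\end{equation}
Then every $F\in\cA\otimes B(\cK)$ satisfies
\[ \int_Y\ \sup_{w\in4K_{\Im z(\chi)}}\big|\tr\big(F(z(\chi)+w)m(\chi)\big)\big|\,d\sigma(\chi)
\le Ca\int_V\|F(x)\|_{\tr}\,dx. \]
\end{thm}

\begin{proof}
For $z=u+iy\in M$ and $x\in V$ put
\[ W_z(x):=\int\frac{|p_{y'}(x_\fq)|}{(1+\|x_\fq\|_{y'})^{n+1}}\cdot
\frac1{|K_{y'}|(1+\|x_\fh-u\|_{y'})^{d-n+1}}\,\frac{dy'}{|K^\fq_{y'}|}, \]
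where we integrate over all $y'\in\Lambda$ with $\|y-y'\|_{y'}\le\frac13$. By
\eqref{eq:compare} this set contains $y+\frac14K_y^\fq$. For $y'$ in the latter
set, apply Lemma~\ref{lem:local} with $p(x)=p_{y'}(x_\fq)$ and $x_0=u+y'$.
Averaging over $y'$ and using \eqref{eq:compare}, we obtain for scalar $F\in\cA$
\begin{equation}\label{eq:W1}
\sup_{w\in4K_y}|F(z+w)|\le C\int_V|F(x)|W_z(x)\,dx.
\end{equation}

Now fix $x$ and $y'$, and choose a maximal $\frac16$-separated subset $\{u_j\}$ of
$(V_\fh,\|\cdot\|_{y'})$. The boxes $B(u_j+iy')$ cover
$\{u+iy\colon\|y-y'\|_{y'}\le\frac13\}$. As $\dim V_\fh=d-n$, we have
$\sum_j(1+\|x_\fh-u_j\|_{y'})^{-(d-n+1)}\le C$. By \eqref{eq:box}, the integral of
the second factor in $W_z(x)$ over this set, with respect to $z_*\mu_v$, is at
most $Ca$. Tonelli's Theorem and Lemma~\ref{lem:poly} now give
\begin{equation}\label{eq:W2}
\int_YW_{z(\chi)}(x)\,d\mu_v(\chi)\le Ca\quad\text{for}\quad x\in V,\ \|v\|=1.
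\end{equation}

Finally, let $F$ be matrix-valued. For fixed $x$, write
$F(x)=\sum_j\lambda_jv_jw_j^*$ with unit vectors $v_j,w_j$ and $\lambda_j\ge0$,
$\sum_j\lambda_j=\|F(x)\|_{\tr}$. Since $m\ge0$,
\[ |\tr(F(x)m)|\le\tfrac12\sum_j\lambda_j\big(\la v_j,mv_j\ra+\la w_j,mw_j\ra\big). \]
So \eqref{eq:W2} yields
$\int_Y|\tr(F(x)m(\chi))|W_{z(\chi)}(x)\,d\sigma(\chi)\le Ca\|F(x)\|_{\tr}$. It
remains to apply \eqref{eq:W1} to the scalar functions $\tr(F(\cdot)m(\chi))$ and
to integrate.
\end{proof}

\section{Nehari's Theorem for positive Hankel operators}\label{sec:3}

In this section we verify the box condition \eqref{eq:box} for Carleson measures
by testing, as in \cite{Wi66,PP18}, and obtain the following theorem.

\begin{thm}[Positive Hankel operators have bounded symbols]\label{thm:nehari}
For every symmetric semigroup of type {\rm(C)} or {\rm(D)} there is a constant
$C$ such that $\|H\|_\lift\le C\|H\|$ for all Hilbert spaces $\cK$ and all
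positive Hankel operators $H$ on $L^2(S,\cK)$.
\end{thm}

The compressions of $H$ to $L^2(S,\cK_0)$, with $\cK_0\subseteq\cK$ finite
dimensional, are positive Hankel operators converging weakly to $H$. So we
assume that $\dim\cK<\infty$.

\subsection{Proof for convex cones}

By Lemma~\ref{lem:line} and Remark~\ref{rem:red}(a), we may assume that
$\ol\Omega\cap\fq$ contains no line and that $\mu$ lives on
$\{e_z\colon z\in M\}$, which we identify with $M$. Let $\Sigma=\Omega_k$,
$z=u+iy\in M$ and $\|v\|=1$. Put $b:=\mathbf 1_{\Sigma_y}e_{-z}$, so that
$|b|\le e$. For $z'\in B(z)$ and $s\in\Sigma_y$ we have
$|e_{z'-z}(s)-1|\le e^{1/2}-1<\frac23$. Hence
$|\hat b(e_{z'})|\ge\frac13|\Sigma_y|$, and \eqref{eq:carleson} with
$\xi=\eta=bv$, together with \eqref{eq:mahler}, gives
\[ \mu_v(B(z))\le9e^2\|H\|\,|\Sigma_y|^{-1}\le C\|H\|\,|K_y|. \]
Every test function on $\Omega$ is supported in some $\Omega_k$. So
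Theorem~\ref{thm:embed} implies \eqref{eq:N} with $a=C\|H\|$, and
Lemma~\ref{lem:dual} applies.\qed

\subsection{Proof for finitely generated semigroups}

{\bf Step 1: Reductions.}
For $\chi\in X$, the set $S':=\{\chi\ne0\}$ is a $\sharp$-invariant submonoid, and
$s+t\in S'$ implies $s,t\in S'$ for $s,t\in S$. So $S'$ is generated by some of
the generators of $S$, and only finitely many $S'$ occur. Moreover $G':=S'-S'$
satisfies $G'\cap S=S'$. The part $\mu'$ of $\mu$ belonging to $S'$ defines a
positive Hankel operator $H'$ on $\ell^2(S',\cK)$ with $\|H'\|\le\|H\|$. In case
(D), a function $h$ is a symbol if and only if
\begin{equation}\label{eq:moments}
\int_{\hat G}\zeta(s)h(\zeta)\,d\zeta=\int_X\chi(s)\,d\mu(\chi)\quad\text{for}\quad s\in S.
\end{equation}
The pullback of a symbol of $H'$ along $\hat G\to\hat{G'}$ has Fourier
coefficients supported in $G'$, so it satisfies \eqref{eq:moments} for $\mu'$. If
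$S'=G'$, then $H'$ is its own lifting. It therefore suffices to treat the case
where $S\ne G$ and $\mu$ lives on characters without zeros.

By Lemma~\ref{lem:line} and Remark~\ref{rem:red}(a), we may assume that these have
the form $\chi=\zeta e_{iy}$, where $y\in\Lambda$, $\zeta\in\hat G$ and
$\zeta\circ\tau=\zeta$. Such $\zeta$ form a compact Lie group with Lie algebra
$V_\fh$. We split $\mu$ according to its finitely many components. Multiplying
all $\chi$ by one such $\zeta$ replaces $H$ by a unitarily equivalent operator
and translates its symbols. So we may assume that $\chi=e_{u+iy}$, where
$u\in V_\fh$ is a Borel function of $\chi$ with values in a fixed bounded set.

\medskip\noindent{\bf Step 2: Truncation of $y$.}
The cone $\ol\Lambda$ is rational and polyhedral, so it has generators
$v_1,\dots,v_r$ with $v_j\cdot S\subseteq\N_0$. Write $y=\sum_jt_jv_j$ with Borel
functions $t_j\ge0$, and put
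\[ y_0:=\sum_j\min(t_j,1)v_j\in\Lambda,\qquad z(\chi):=u+iy_0,\qquad I:=\{j\colon t_j>1\}. \]
With $\rho_j:=e^{1-t_j}$ we then have
\begin{equation}\label{eq:trunc}
\chi(s)=e_{z(\chi)}(s)\prod_{j\in I}\rho_j^{\,v_j\cdot s}\quad\text{for}\quad s\in S.
\end{equation}
In particular, $\chi(s)=e_{z(\chi)}(s)$ whenever $y_0\cdot s<1$. Let $f$ be a
matrix-valued test function and $F(z):=\hat f(e_z)$. The right hand side of
\eqref{eq:trunc} is a polynomial in $(\rho_j)_{j\in I}\in\bD^I$. So the maximum
principle gives
\begin{equation}\label{eq:max}
|\tr(\hat f(\chi)m(\chi))|\le\max_w|\tr(F(z(\chi)+w)m(\chi))|,
\end{equation}
where $w=\sum_{j\in I}\vartheta_jv_j$ with $\vartheta_j\in[-\pi,\pi]$. These $w$
satisfy $\|w\|_{y_0}\le\pi$ for every $\Sigma=\Omega_k$, and all points
$z(\chi)+w$ lie in a fixed bounded set $L\subseteq V_\C$.

\medskip\noindent{\bf Step 3: The box condition.}
Let $\Sigma=\Omega_k$, and let $z=u+iy$ now be any point of $M$ for which $B(z)$
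contains some $z(\chi)$. Then $y\le2\sum_jv_j$ on $\Sigma$. So $\Sigma_y$ contains
the fixed open set $\{s\in\Omega_1\colon2\sum_jv_j\cdot s<1\}$, and
$|\cdot|\le C\|\cdot\|_y$ for a fixed norm $|\cdot|$ on $V_\C$.

Let $s_1,\dots,s_N$ generate $S$, and put
\[ D:=\sum_j[0,1]s_j\subseteq E,\qquad
Q:=\{s\in S\colon(s+D)\cap\tfrac12\Sigma_y\ne\emptyset\}. \]
The set $Q$ is finite. Since $\Omega\subseteq S+D$, we have
$\#Q\cdot|D|\ge2^{-d}|\Sigma_y|$. Every $s\in Q$ satisfies $y\cdot s<\frac12$.
If $z(\chi)\in B(z)$, it follows that $y_0\cdot s<\frac34$, and therefore
$\chi=e_{z(\chi)}$ on $Q$. Moreover $|\omega\cdot s|\le R\|\omega\|_y$ for
$s\in Q$ and $\omega\in V_\C$, with $R$ independent of $z$ and $k$.

Cover $B(z)$ by at most $(1+2R)^d$ balls of $\|\cdot\|_y$-radius $1/(2R)$ with
centers in $B(z)$. For such a ball $B'$ with center $z'$, put
$b:=\mathbf 1_Qe_{-z'}$. As in case (C), $|b|\le e$, and
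$|\hat b(\chi)|\ge\frac13\#Q$ whenever $z(\chi)\in B'$. Hence, for $\|v\|=1$,
\[ \mu_v(\{\chi\colon z(\chi)\in B'\})\le9e^2\|H\|/\#Q\le C\|H\|\,|K_y|. \]
This proves \eqref{eq:box} with $a=C\|H\|$.

\medskip\noindent{\bf Step 4: Conclusion.}
Choose $0\le\beta\in C_c^\infty(\Omega)$ with $\int\beta=2$, supported so close
to $0$ that $\varphi(z):=\int_E\beta e_z$ satisfies $|\varphi|\ge1$ on $L$. The
product $\varphi F$ is the transform of $\sum_sf(s)\beta(\cdot-s)$, so it lies in
$\cA\otimes B(\cK)$ for large $k$. By \eqref{eq:max} and
Theorem~\ref{thm:embed},
\[ \int_X|\tr(\hat fm)|\,d\sigma\le C\|H\|\int_V|\varphi(x)|\,\|\hat f(e_x)\|_{\tr}\,dx. \]
As $\varphi$ is a Schwartz function on $V$ and $x\mapsto e_x$ is a covering of the
identity component of $\hat G$, the last integral is at most
$C\int_{\hat G}\|\hat f\|_{\tr}$. Now Lemma~\ref{lem:dual} applies.\qed

\section{From bounded symbols to reflection positivity}\label{sec:4}

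In \cite{ANS22} the symbol is made unimodular with an outer function, a tool
which is not available for cones. Instead we enlarge $S$ to a half space and use
an equivariant version of the coupling construction of Adamyan, Arov and
Kre\u\i n \cite{AAK71}.

\begin{prop}\label{prop:inv}
If $H=H^*$ has a lifting $A$ with $\|A\|<1$, then it has a lifting which is a
unitary involution.
\end{prop}

\begin{proof}
Replacing $A$ by $\frac12(A+A^*)$, we assume that $A=A^*$.

\medskip\noindent{\bf Step 1: A shift.}
Choose a non-zero $\ell_0\in V$ with $\ell_0\ge0$ on $S$, rational in case (D),
and put $\ell:=\ell_0-\ell_0\circ\tau$. Then $\ell\ge\ell_0$ on $S$, so
$\ell\ne0$, and $\ell\circ\tau=-\ell$. In case (D) we normalize so that
$\ell(G)=\Z$. Put
\[ G_0:=\ker\ell,\qquad\cF:=L^2(\{\ell\ge0\},\cK)\supseteq\cE_+, \]
and choose $g_1\in G$ with $\ell\cdot g_1=1$.

In case (C) we take $g_1\in\fq$, write $U(tg_1)=e^{itP}$, and put
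$Z:=(P-i)(P+i)^{-1}$. In case (D), the element $g_0:=g_1+\tau g_1\in G_0$ is
fixed by $\tau$, and we put $Z:=U(g_1)U(g_0)^{-1/2}$ with a Borel square root. In
both cases $Z$ commutes with $U(G)$, the operator $Z|_\cF$ is a unilateral shift,
and $Z$ is its minimal unitary extension. A bounded operator $B$ satisfies
\eqref{eq:inter} if and only if
\begin{equation}\label{eq:inter2}
BZ=Z^{-1}B\quad\text{and}\quad BU(g)=U(\tau g)B\ \text{ for }g\in G_0.
\end{equation}
In case (D) this holds because the second condition forces $B$ to commute with
$U(g_0)^{-1/2}$. The representation of $G_0$ on $\cW:=\cF\ominus Z\cF$ is
equivalent to the one on $L^2(G_0,\cK)$. Hence $\cW$ carries a unitary involution
which conjugates $U(g)$ into $U(\tau g)$ for $g\in G_0$.

\medskip\noindent{\bf Step 2: The coupling.}
Let $\cL$ be $\cF\oplus\cF$ with the equivalent Hilbert norm
\[ \|(\xi,\eta)\|^2:=\|\xi\|^2+\|\eta\|^2+2\Re\la\xi,A\eta\ra. \]
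By \eqref{eq:inter2}, the operators
\[ J(\xi,\eta):=(\eta,\xi),\qquad\pi(g)(\xi,\eta):=(U(g)\xi,U(\tau g)\eta),\quad g\in G_0, \]
are unitary, and $J'(\xi,Z\eta):=(\eta,Z\xi)$ is a unitary involution of the
closed $\pi$-invariant subspace $\cD:=\cF\oplus Z\cF$. Both $J$ and $J'$
conjugate $\pi(g)$ into $\pi(\tau g)$.

The orthogonal projection maps $0\oplus\cW$ bijectively onto $\cD^\perp$ and
commutes with $\pi$. By polar decomposition, the representations on these two
spaces are unitarily equivalent. Using the involution on $\cW$, we can thus extend
$J'$ to a unitary involution of $\cL$ with $J'\pi(g)J'=\pi(\tau g)$. The unitary
$\tilde Z:=JJ'$ commutes with $\pi$ and satisfies
\[ J\tilde ZJ=\tilde Z^{-1},\qquad\tilde Z(\xi,0)=(Z\xi,0),\qquad\tilde Z^{-1}(0,\eta)=(0,Z\eta). \]

\noindent{\bf Step 3: Minimality.}
Put $\cF_1:=\cF\oplus0$ and $\cF_2:=0\oplus\cF$. If $\psi=\psi_1+\psi_2$ with
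$\psi_j\in\cF_j$ is orthogonal to $\cF_1$, then
$\|\psi\|^2=\la P_{\cF_2}\psi,\psi_2\ra$. Hence
$\|\psi\|\le\kappa\|P_{\cF_2}\psi\|$ with $\kappa:=(1-\|A\|)^{-1/2}$. If $\psi$ is
orthogonal to all $\tilde Z^{-k}\cF_1$, $k\ge0$, we apply this to
$\tilde Z^k\psi$ and get
\[ \|\psi\|\le\kappa\|P_{\cF_2}\tilde Z^k\psi\|=\kappa\|P_{0\oplus Z^k\cF}\,\psi\|\to0. \]
So $\tilde Z$ is a minimal unitary extension of $Z|_\cF$. The map
$\xi\mapsto(\xi,0)$ therefore extends to a unitary $\Phi\colon\cE\to\cL$ with
$\Phi Z=\tilde Z\Phi$. It also satisfies $\Phi U(g)=\pi(g)\Phi$ for $g\in G_0$, as
one checks on the subspaces $Z^{-k}\cF$. The unitary involution
$\theta:=\Phi^{-1}J\Phi$ satisfies \eqref{eq:inter2}, and
$\la\xi,\theta\eta\ra=\la(\xi,0),(0,\eta)\ra_\cL=\la\xi,A\eta\ra$ for
$\xi,\eta\in\cF$.
\end{proof}

\begin{thm}[Hankel positivity implies reflection positivity]\label{thm:main}
For every symmetric semigroup $(G,S,\tau)$ of type {\rm(C)} or {\rm(D)} there is a
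constant $C$ with the following property. Let $(\cE,\cE_+,U)$ be a Hardy
representation of any multiplicity, $H$ a positive Hankel operator on $\cE_+$,
and $c>C\|H\|$. Then there is a unitary involution $\theta$ on $\cE$ such that:
\begin{itemize}
\item[\rm(a)] $\theta U(g)\theta=U(\tau g)$ for $g\in G$.
\item[\rm(b)] $\la\xi,H\eta\ra=c\,\la\xi,\theta\eta\ra$ for $\xi,\eta\in\cE_+$.
\item[\rm(c)] $(\cE,\cE_+,\theta,U)$ is a reflection positive representation.
\end{itemize}
\end{thm}

\begin{proof}
With $C$ from Theorem~\ref{thm:nehari}, we have $\|c^{-1}H\|_\lift<1$.
Proposition~\ref{prop:inv} gives (a) and (b), and (c) follows from $H\ge0$.
\end{proof}

\begin{ex}\label{ex:nonhardy}
In higher rank, regularity alone is not enough. Let $\Z^2$ act on $L^2(\T)$ by
multiplication with $z^{k_1}(iz)^{k_2}$, and let $\cE_+=H^2(\bD)$. This is a
regular representation of $(\Z^2,\N_0^2)$ in the sense of \cite{ANS22}. The
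projection onto the constants is a positive Hankel operator for $\tau=-\id$.
Since $U(-1,1)=i\mathbf 1$, the only solution of \eqref{eq:inter} is $A=0$. So
\eqref{eq:ans} cannot hold, because it would make $g^*g\theta$ a lifting.
\end{ex}

\section{The size of the constant on the polydisc}\label{sec:5}

In this section $(G,S,\tau)=(\Z^d,\N_0^d,-\id)$ and, unless stated otherwise,
$\cK=\C$. Then $\cE=L^2(\T^d)$, $\cE_+=H^2(\bD^d)$ and $X=[-1,1]^d$. A Cayley
transform in each variable translates the results for finite $d$ to
$(\R^d,\R_+^d,-\id)$. By \eqref{eq:moments}, $h$ is a symbol if and only if
$\int_{\T^d}Fh=\int F\,d\mu$ for all polynomials $F$. Hence, by the Hahn--Banach
Theorem,
\begin{equation}\label{eq:HB}
\|H\|_\lift=\sup\Big\{\Big|\int F\,d\mu\Big|\colon F\in\C[z_1,\dots,z_d],\ \|F\|_{L^1}=1\Big\}.
\end{equation}
We write $k_a(z):=\prod_j(1-a_jz_j)^{-1}$. For $a\in(-1,1)^d$, the point mass
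$\delta_a$ is the Carleson measure of the rank one operator $k_ak_a^*$.

\subsection{Two variables}

The next theorem extends the one variable result of \cite{Sch23}, where the
involution is also obtained from operators with a fixed vector and a density
argument. The formula for a symbol in terms of a maximizing vector goes back to
\cite{AAK68}. What makes two variables work is that the fixed vector has no zeros
on the bidisc.

\begin{thm}[No rescaling on the bidisc]\label{thm:bidisc}
A positive Hankel operator $H$ on $H^2(\bD^2)$ equals $P_+\theta P_+^*$ for a
reflection positive representation $(L^2(\T^2),H^2(\bD^2),\theta,U)$ if and only
if $\|H\|\le1$.
\end{thm}

\begin{proof}
The condition is clearly necessary. For the converse we construct a unimodular
symbol with $h(\bar z)=\ol{h(z)}$. The operator \eqref{eq:symbol} is then a unitary
involution.

First let $\|H\|=1$ and $\mu=\sum_j\mu_j\delta_{a^j}$, with finitely many distinct
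points $a^j\in(-r,r)^2$, $r<1$, and $\mu_j>0$. The Gram matrix of the $k_{a^j}$ has
positive entries. By the Perron--Frobenius Theorem there is a vector
$f=\sum_jc_jk_{a^j}$ with $c_j>0$, $\sum_jc_j=1$ and $Hf=f$. The last equation says
that $c_j=\mu_jf(a^j)$. For $|z|\le1$, the argument of $1-tz$, $t\in[-r,r]$,
varies in an interval of length
\[ \Big|\arg\frac{1+rz}{1-rz}\Big|<\frac\pi2. \]
For each $z\in\ol\bD{}^2$, the numbers $k_{a^j}(z)$ therefore lie in a sector of
angle less than $\pi$, so that $f(z)\ne0$. For a polynomial $F$ we obtain
\[ \int_{\T^2}F\,\frac{\bar f}f=\la f,F/f\ra=\sum_jc_j\frac{F(a^j)}{f(a^j)}=\int F\,d\mu. \]
Thus $\bar f/f$ is a symbol of the required kind.

Now let $\|H\|\le1$ be arbitrary, and put $(D_rF)(z):=F(rz)$ for $r<1$. The
operators $rD_rHD_r$ have norm less than $1$ and converge weakly to $H$. Their
Carleson measures have compact support in $(-1,1)^2$, so they are norm limits of
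operators with finitely supported measures. We thus find such operators $H_l'$ with
$\|H_l'\|<1$ and $H_l'\to H$ weakly. Let $\kappa_l$ be normalized kernels at points
of $(-1,1)^2$ tending to the boundary, so that $\kappa_l\to0$ weakly. Choose
$t_l\in[0,1]$ such that $H_l:=H_l'+t_l\kappa_l\kappa_l^*$ has norm $1$. Then
$H_l\to H$ weakly, and $H_l$ has a symbol $\bar f_l/f_l$, where
$f_l=\int k_a\,d\nu_l(a)$ for a probability measure $\nu_l$.

After passing to a subsequence, $\nu_l$ converges weakly to a probability measure
$\nu$ on $[-1,1]^2$. Then $f_l\to f:=\int k_a\,d\nu(a)$ pointwise on the connected
domain $(\C\setminus\{t\in\R\colon|t|\ge1\})^2$. There $f$ is holomorphic and
$f(0)=1$. So $f\ne0$ almost everywhere on the maximal totally real, real analytic
submanifold $(\T\setminus\{\pm1\})^2$. By dominated convergence, $\bar f/f$ is a
symbol of $H$.
\end{proof}

\begin{ex}
Theorem~\ref{thm:bidisc} fails for $\cK=\C^2$. Put
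\[ \xi_1:=k_{(1/2,0)}\otimes(1,0),\qquad\xi_2:=k_{(0,1/2)}\otimes(1,1),\qquad\xi_3:=1\otimes(1,i) \]
and $H:=\sum_j\xi_j\xi_j^*$. Let $f=\sum_jc_j\xi_j$ be an eigenvector for the
eigenvalue $\|H\|$. Then, with certain real numbers $\alpha_j$,
\[ \alpha_1c_1=c_2+c_3,\qquad\alpha_2c_2=c_1+(1+i)c_3,\qquad\alpha_3c_3=c_1+(1-i)c_2. \]
A lifting $A$ of norm $\|H\|$ would satisfy $Af=A^*f=\|H\|f$. By \eqref{eq:inter},
all numbers $\la f,U(g)f\ra$ would then be real. If $S_1,S_2$ are the coordinate
shifts on $\cE_+$, then
\[ \la f,U(1,-1)f\ra=\la S_1^*f,S_2^*f\ra=\tfrac14\bar c_1c_2. \]
So we could take $c_1$ and $c_2$ real. The three equations show in turn that $c_3$
is real, that $c_3=0$, and that $c_1=c_2=0$. This is a contradiction.
\end{ex}

\subsection{Three and more variables}

\begin{thm}[Growth of the constant]\label{thm:growth}
Let $C_d$ be the supremum of $\|H\|_\lift$ over all positive Hankel contractions
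on $H^2(\bD^d)$. There is a $\gamma>1$ such that
\[ \gamma^{\lfloor d/3\rfloor}\le C_d\le2^d\quad\text{for all}\quad d. \]
\end{thm}

By Proposition~\ref{prop:inv}, $C_d$ is also the best constant in
Theorem~\ref{thm:main} for $\cK=\C$.

\begin{proof}
{\bf Upper bound.} We use products of the symbol from \cite[Thm.~4.1]{ANS22},
transferred to the disc. Passing to $D_rHD_r$, we may assume that $\mu$ has compact
support in $(-1,1)^d$. For $t\in(-1,1)$, the function
\[ h_t(z):=\frac1{1-t\bar z}-\frac{z^2}{1-tz}=\frac{1-z^2}{|1-tz|^2},\qquad z\in\T, \]
is a symbol for $\delta_t$. So $h(z):=\int\prod_jh_{a_j}(z_j)\,d\mu(a)$ is a symbol
of $H$. If $z\ne\pm1$ and $\Re z=2b/(1+b^2)$ with $|b|<1$, then
\[ |h_t(z)|=\frac{2(1-b^2)}{(1-tb)^2+(t-b)^2}\le\frac{2(1-b^2)}{(1-tb)^2}. \]
Choosing $b_j$ in this way for each $z_j$, we get
$|h(z)|\le2^d\la k_b,Hk_b\ra/\|k_b\|^2\le2^d\|H\|$.

\medskip\noindent{\bf Lower bound for $d=3$.}
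Let $a=(r,r,r)$ with $t:=r^2\in(\frac13,\frac12)$, and
$\mu:=\frac12(\delta_a+\delta_{-a})$. The function
\[ f(z):=\frac{k_a(z)+k_{-a}(z)}2=\frac{1+tp(z)}{\prod_j(1-tz_j^2)},
\qquad p(z):=z_1z_2+z_2z_3+z_3z_1, \]
is an eigenvector of $H$ for the eigenvalue $\lambda:=f(a)=\|H\|$. Suppose that $h$
is a symbol with $\|h\|_\infty\le\lambda$. Then
$\int f^2h=\la f,Hf\ra=\lambda\int|f|^2$ forces $h=\lambda\bar f/f$. Since
$\int h=\mu(X)=1$, it follows that
\begin{equation}\label{eq:false}
\int_{\T^3}\bar f/f=1/\lambda.
\end{equation}

We show that \eqref{eq:false} is false for $t$ close to $\frac13$. For $z\in\T^3$
put
\[ R_z(w):=\frac{1+t\ol{p(z)}/w}{1+tp(z)w}\prod_j\frac{1-tz_j^2w}{1-t\bar z_j^2/w},
\qquad I(\rho):=\int_{\T^3}\oint_{|w|=\rho^2}R_z(w)\,\frac{dw}{2\pi iw}\,dz. \]
Since $R_z(\zeta^2)=\ol{f(z/\bar\zeta)}/f(\zeta z)$, rotation invariance gives
$I(\rho)=\int_{\T^3}\ol{f(z/\rho)}/f(\rho z)\,dz$ for $\rho\in\{2^{-1/2},1\}$. So
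$I(1)$ is the left hand side of \eqref{eq:false}. For $\rho=2^{-1/2}$ we have
$r<\rho$, and $f(\rho\,\cdot)$ has no zeros on $\ol\bD{}^3$. Therefore
\[ I(2^{-1/2})=\big\la\tfrac12(k_{a/\rho}+k_{-a/\rho}),1/f(\rho\,\cdot)\big\ra=1/\lambda. \]
In the annulus $\frac12\le|w|<1$, the function $R_z(w)/w$ can have a pole only if
$t|p(z)|>1$, namely at $w=-1/(tp(z))$. The set $\{t|p|=1\}$ is null, so the
Residue Theorem yields
\[ I(1)-\frac1\lambda=\int_{\{t|p|>1\}}(t^2|p(z)|^2-1)\prod_j\frac{1+z_j^2/p(z)}{1+t^2\bar z_j^2p(z)}\,dz. \]
The domain of integration is open and non-empty. As $t\downarrow\frac13$, it shrinks
to $\{|p|=3\}=\{z_1=z_2=z_3\}$, and the product tends to $1$ uniformly on it. For
$t$ close to $\frac13$ the integral thus has positive real part. So
$\|H\|_\lift>\|H\|$.

\medskip\noindent{\bf Tensor powers.}
We now argue as Ortega-Cerd\`a and Seip \cite{OS12}. Normalize the preceding
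example so that $\|H\|=1$. By \eqref{eq:HB} there is a polynomial $F$ with
\begin{equation}\label{eq:gamma}
\|F\|_{L^1(\T^3)}=1\quad\text{and}\quad\gamma:=\Big|\int F\,d\mu\Big|>1.
\end{equation}
The positive Hankel contraction $H^{\otimes l}$ has the Carleson measure
$\mu^{\otimes l}$. Testing with $F^{\otimes l}$ gives $C_{3l}\ge\gamma^l$, and
tensoring with $\delta_0$ shows that $C_d$ is non-decreasing.
\end{proof}

Perfekt \cite{Pe26} has shown that the multiplicative Hilbert matrix has a bounded
symbol. Our last result shows that this is not a consequence of its positivity.

\begin{thm}[Failure without finite generation]\label{thm:infinite}
Let $G$ be the multiplicative group of positive rationals, $S=\N$ and
$\tau(q)=q^{-1}$. There is a positive Hankel operator on $\ell^2(\N)$ without any
lifting to $\ell^2(G)$. In particular, it admits no representation \eqref{eq:ans}.
\end{thm}

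\begin{proof}
Prime factorization identifies $\ell^2(\N)$ with $H^2(\T^\infty)$. Split the
variables into disjoint groups of sizes $3l$, $l\in\N$. With $\mu$ and $F$ as in
\eqref{eq:gamma}, let $\mu_l$ be $\mu^{\otimes l}$ in the $l$-th group and
$\delta_0$ in all other variables, and let $F_l$ be $F^{\otimes l}$ in the $l$-th
group. Each $\mu_l$ defines a positive Hankel contraction $H_l$, so its total mass
$\la1,H_l1\ra$ is at most $1$. For $j\ne l$ we get
$|\int F_l\,d\mu_j|\le|F(0)|^l\le1$. A symbol $h$ of $\sum_ll^{-2}H_l$ would
therefore satisfy
\[ \|h\|_\infty\ge\Big|\int_{\T^\infty}F_lh\Big|\ge\frac{\gamma^l}{l^2}-\frac{\pi^2}6
\quad\text{for all}\quad l, \]
which is impossible. Finally, \eqref{eq:ans} would provide the lifting
$g^*g\theta$.
\end{proof}

\end{document}
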